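\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{MATTER GENERATION IN THE CONFORMAL UNIVERSE:\\
Sharp Laws for the Inflation Factor\\ under Arbitrary Higgs Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In Nobili's Conformal General Relativity (CGR), a ghost scalar $\sigma$ and a Higgs field $\varphi$
generate inflation and matter inside a future cone. The inflation factor $Z$ has so far been described
by joining two approximate branches. Here the homogeneous equations are controlled for all times, with
explicit errors, at the physical values of the parameters. The Higgs field may decay at any
time--dependent rate up to a tenth of its mass parameter, into any fluid with $0\le w\le 1/3$. If
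inflation lasts $N\ge1$ Hubble times, where $N$ is an explicit function of the initial amplitude, we prove
$$
\cosh^4(N/2)\;\le\; Z\;\le\;\frac{8\sqrt2}{3\pi}\,\cosh^6(N/2)
$$
up to a relative error below $6\times10^{-8}$. Fast decay into radiation attains the lower bound: for
the Standard--Model Higgs width, Nobili's sigmoid profile holds to about one part in $10^{10}$. Absence of
decay attains the upper bound up to a further error $e^{-N}$. The original two--field equations therefore
obey a different law, which at $N\simeq33$ differs from the sigmoid by a factor of almost $10^{14}$.
We also prove that the gravitational equation at time zero is an identity, so that it does not determine
the cosmological constant. In its place we derive a relation between the inflation factor and the present
spatial curvature.
\end{abstract}

\tableofcontents

\section{Inflation and matter generation in CGR}
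\label{intro}
In {\em The Conformal Universe III} \cite{NOBILI}, hereafter Part III, Nobili describes the birth of the
universe by two conformally coupled scalar fields which depend on the kinematic time $\tau$ of a future
cone. The ghost $\sigma$ defines a growing scale factor $s(\tau)$. The Higgs field $\varphi$ stays near
zero until a time $\tau_j$, the big bang, and then falls into its potential well. By matching an early
and a late approximate solution, Part III obtains the sigmoid
\begin{equation}
\label{sigmoid}
s(\tau)=\frac{(1-\tau_j^2/\tau_c^2)^2}{1-\tau^2/\tau_c^2}\quad(\tau\le\tau_j),\qquad
s(\tau)=1-\frac{\tau_j^4}{\tau_c^2\,\tau^2}\quad(\tau\ge\tau_j),
\end{equation}
with $\tau_c>\tau_j$ a constant, and hence the law $s(\tau_j)=\sqrt{s(0)}$. This law is combined with
entropy conservation and with the gravitational equation at $\tau=0$ to predict the inflation factor
$Z=s(\infty)/s(0)\simeq4.54\times10^{27}$ and the cosmological constant.

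The matching is not proved there. The two time scales of the problem differ by about seventeen orders of
magnitude, and the numerical examples of Part III use unrealistic parameters. The present paper treats
the realistic regime analytically and includes the decay of the Higgs field. It has three results.

I. For every decay rate and every equation of state in a wide class, $Z$ lies between $X^2$ and $C_*X^3$,
up to explicit small errors. Here $X$ is an elementary function of the initial Higgs amplitude, and
\begin{equation}
C_*=\frac{8\sqrt2}{3\pi}=1.2004\dots
\end{equation}
The same constant is the largest mass that can be generated per comoving volume, in units of the
false--vacuum energy which that volume contains at big bang.

II. Both bounds are sharp, the upper one for large $X$. Fast decay into radiation gives $Z\simeq X^2$ and the
whole profile (\ref{sigmoid}). The two--field equations without decay, for which Eq (\ref{sigmoid}) was
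proposed, give instead $Z\simeq C_*X^3$ and $s(\tau_j)\simeq C_*^{-1/3}s(0)^{2/3}$.

III. The gravitational equation at $\tau=0$ holds for every curvature of the background, and no vacuum energy
survives at late times. The prediction of the cosmological constant thus fails. What the inflation factor
does measure is the spatial curvature.

Results I and II are stated precisely in Theorem \ref{main} of \S\,\ref{dynamics}. Result III is proved in
\S\S\,\ref{origin} and \ref{now}. As in the derivation of Eq (\ref{sigmoid}), the fields are classical and
homogeneous. Decay is modeled by a friction term. All numbers quoted are evaluations of closed formulas.

\subsection{The present results vs earlier treatments}
The matching of two branches goes back to Brout, Englert and Gunzig (1978) \cite{BROUT}, and the geometry is
that of a bubble interior \cite{CDL}. Nobili's later monograph \cite{NOBILI2} uses the two--field equations
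in a flat cone and retains the square--root law. The action is also that of Bars, Steinhardt and Turok
\cite{BST}. It is well known that its ghost can be gauged away \cite{KL} \cite{JP}, and
\S\,\ref{proper} uses this reduction.

Two further ingredients are known at leading order. The duration of a fast roll from a hilltop was estimated
by Linde (2001) \cite{LINDE}, and our $N$ is his expression. The dilution of an oscillating scalar field is
commonly found by averaging \cite{TURNER} or from its adiabatic invariant \cite{MASSO} \cite{BASSO}.
Such arguments suggest the exponents 2 and 3, as those of radiation and dust. They give no error bound, and
they do not cover a decay rate which varies as fast as the field itself.

On the rigorous side, Refs \cite{RENDALL} \cite{ALHO} \cite{GIAMBO} \cite{LEON} describe attractors and
late--time decay in scalar--field cosmologies. In particular, late domination by negative curvature is proved
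in \cite{GIAMBO}. Computing $Z$ requires more, namely the connection between the initial amplitude and the
asymptotic constants. Neishtadt \cite{NEISHTADT} justifies averaging across a separatrix for smooth
perturbations, over times of the order of the inverse small parameter. The corrector used in \S\,\ref{mass}
is the standard device of that theory. To my knowledge, the new points here are the sharp bounds over all
decay laws and their proof from the hilltop to infinite time, with numerical constants and without
smoothness or slowness of the decay rate.

\section{The future cone and its gravitational equation}
\subsection{The motion equations in hyperbolic polar coordinates}
We follow the conventions of Part III. The metric is $d\tau^2-c(\tau)^2d\ell^2$, where $d\ell^2$ is the
metric of the unit hyperboloid, and the Ricci scalar is
$R=-6\{c\,\partial_\tau^2c+(\partial_\tau c)^2-1\}/c^2$. The flat Milne cone has $c=\tau$. The accelerated
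one has $c=\tau_\Lambda\sinh(\tau/\tau_\Lambda)$ and $R=-12/\tau_\Lambda^2=-4\Lambda$. The potential is
$$
V(\varphi,\sigma)=\frac{\lambda}{4}\big(\varphi^2-\omega^2\sigma^2\big)^2,\qquad
\omega=\frac{\mu}{\sqrt\lambda\,\sigma_0}\,.
$$
With $D^2=\partial_\tau^2+3(\partial_\tau c/c)\,\partial_\tau$, the motion equations and the gravitational
equation of \S\,3.1 of Part III read
\begin{gather}
\label{kin}
D^2\varphi-\frac R6\,\varphi=-\partial_\varphi V,\qquad D^2\sigma-\frac R6\,\sigma=\partial_\sigma V,\\
\label{Theta}
\Theta_{\tau\tau}\equiv\frac{(\partial_\tau\varphi)^2-(\partial_\tau\sigma)^2}{2}+V
+\frac{\partial_\tau c}{2c}\,\partial_\tau(\varphi^2-\sigma^2)
+\frac{(\partial_\tau c)^2-1}{2c^2}\,(\varphi^2-\sigma^2)=0.
\end{gather}
We consider regular solutions, for which $\partial_\tau\varphi=\partial_\tau\sigma=0$ at $\tau=0$, with
$0<\varphi(0)<\omega\sigma(0)$. For $c=\tau$ they exist locally and are unique, by contraction applied to
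$\varphi(\tau)=\varphi(0)-\frac12\int_0^\tau\bar\tau\,(1-\bar\tau^2/\tau^2)\,\partial_\varphi V\,d\bar\tau$
and to the analogous equation for $\sigma$.

\subsection{The gravitational equation at the origin of the cone}
\label{origin}
Put $\Phi=c\varphi$, $\Sigma=c\sigma$, $d\eta=d\tau/c$, and let a prime denote $d/d\eta$. Differentiation gives
$\Phi''-\Phi=c^3(D^2\varphi-R\varphi/6)$, and likewise for $\Sigma$. Since $V$ is homogeneous of degree four,
Eqs (\ref{kin}) and the definition of $\Theta_{\tau\tau}$ become
\begin{gather}
\label{conf}
\Phi''=\Phi-\partial_\Phi V(\Phi,\Sigma),\qquad \Sigma''=\Sigma+\partial_\Sigma V(\Phi,\Sigma),\\
\label{confTheta}
c^4\,\Theta_{\tau\tau}=\tfrac12\big(\Phi'^2-\Phi^2\big)-\tfrac12\big(\Sigma'^2-\Sigma^2\big)+V(\Phi,\Sigma).
\end{gather}
The right side of Eq (\ref{confTheta}) is conserved by Eqs (\ref{conf}). For a regular solution it tends to
zero as $\tau\to0$. Therefore {\em every regular solution satisfies the gravitational equation, whatever the
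value of $R$}. Moreover, $c$ has disappeared from Eqs (\ref{conf}). A solution in the accelerated cone is the
solution with the same initial data in the flat cone of time $2\tau_\Lambda\tanh(\tau/2\tau_\Lambda)$, written
in another Weyl gauge.

In \S\,4 of Part III, $R$ is determined from the relation $V=R\,(\varphi^2-\sigma^2)/24$ at $\tau=0$. That
relation omits the third term of Eq (\ref{Theta}), which does not vanish at the origin because
$\partial_\tau c/c\simeq1/\tau$. Indeed $D^2=4\partial_\tau^2$ at $\tau=0$, so that the term tends to
$$
\varphi\,\partial_\tau^2\varphi-\sigma\,\partial_\tau^2\sigma=-V+\frac{R}{24}\,(\varphi^2-\sigma^2)
$$
and cancels the terms retained. We are thus free to set $c=\tau$, as is done in Part III to derive
Eq (\ref{sigmoid}). From now on, $s$ and $Z$ refer to this gauge.

\section{The Higgs field and its decay products}
The following constants are used below. Their values correspond to $\mu=\mu_H/\sqrt2=89.1$ GeV,
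$\lambda=0.131$ and $\sigma_0=5.965\times10^{18}$ GeV, as in Part III.

\smallskip
$b=\omega/\sqrt{1-\omega^2}\simeq4.13\times10^{-17}$, and $m=\mu\sqrt{1-\omega^2}$;

$U_0=\mu^4/4\lambda\simeq1.20\times10^8$ GeV$^4$: energy density of the false vacuum;

$H_I=\sqrt{2U_0}/\sigma_0\simeq2.60\times10^{-15}$ GeV: its Hubble constant;

$\eps=H_I/m=b/\sqrt2\simeq2.92\times10^{-17}$: ratio of the two time scales;

$L=4+\ln(1/\eps)\simeq42.1$;

$p\simeq1$: positive root of $p^2+3\eps p=1$.
\smallskip

The proofs use only $\eps\le10^{-10}$, which implies $L>27$.

\subsection{The proper--time picture}
\label{proper}
Write $\sigma=\sigma_0\,s\cosh bq$ and $\varphi=\sigma_0\,s\sinh bq$, and define
$$
a=m\,\tau s,\quad dt=m\,s\,d\tau=a\,d\eta,\quad H=\frac{\dot a}{a},\quad
u=\frac{\sinh bq}{b},\quad y=u^2-1 .
$$
Thus $t$ is proper time and $a$ the curvature radius of space, both in units of $1/m$. Dots denote $d/dt$.
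The false vacuum is $u=0$ and the true vacuum is $u=1$. The initial data reduce to the {\em seed}
$\delta=u(0)\in(0,1)$, with $\delta\simeq\varphi(0)/\omega\sigma(0)$. A constant rescaling of $\tau$ and $s$
changes neither these variables nor $Z$.

We substitute into Eq (\ref{confTheta}) and into the equation for $(\Sigma\Phi'-\Phi\Sigma')'$ given by
Eqs (\ref{conf}). The result is the case $\gamma=r=0$ of the system
\begin{gather}
\label{qeq}
\ddot q+(3H+\gamma)\,\dot q=f\equiv u\,(1-u^2)\sqrt{1+b^2u^2}\,,\\
\label{req}
\dot r+3H(1+w)\,r=4\gamma\,\dot q^2,\\
\label{fried}
H^2=a^{-2}+\eps^2\rho,\qquad \rho=E+r,\qquad E=2\dot q^2+y^2 .
\end{gather}
The added terms describe decay in the customary way \cite{KOLB}. The decay rate is $m\gamma$, and the
products have energy density $U_0r$ and pressure $wU_0r$.

The {\em big bang} $t_j$ is the first time at which $u=1$; subscript $j$ marks values at that time.
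Following \S\,5.3 of Part III, we put $\gamma=r=0$ before $t_j$. Afterwards, $\gamma(t)$ and $w(t)$ are
{\em arbitrary measurable functions} such that
\begin{equation}
\label{laws}
0\le\gamma(t)\le\bar\gamma\le1/10,\qquad 0\le w(t)\le1/3 .
\end{equation}
Laws which depend on temperature or on the field are included, by evaluating them along the solution.

Both $E$ and $\rho$ are non--increasing, $r\ge0$, and $\rho(0)=(1-\delta^2)^2<1$. Hence $0<u<\sqrt2$ and
$1\le\dot a\le1+\eps a$. The solution therefore exists for all $t$, and $a\ge t$. Our $s$ differs from the
$\sigma/\sigma_0$ of Part III by a factor of less than $1+b^2$. Differentiating Eq (\ref{fried}), we also find
\begin{equation}
\label{Hdot}
0\le-\dot H=a^{-2}+\tfrac32\,\eps^2\big[4\dot q^2+(1+w)\,r\big]\le3H^2 .
\end{equation}

\subsection{Amplitude, phase and mass density}
Put $P=\sqrt2\,\dot q$, $\beta=3H+\gamma$ and $\nu(y)=\sqrt{2(1+y)[1+b^2(1+y)]}$. Eq (\ref{qeq}) becomes
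$\dot y=\nu P$, $\dot P=-\nu y-\beta P$. Since $\dot E\ge-2\beta E$, the energy $E=y^2+P^2$ never vanishes.
Setting $y=k\cos\psi$ and $P=-k\sin\psi$, with $k=\sqrt E$, we obtain
\begin{equation}
\label{polar}
\dot k=-\beta k\sin^2\psi,\qquad \dot\psi=\nu-\beta\sin\psi\cos\psi .
\end{equation}
These variables remain useful arbitrarily close to the separatrix $k=1$, because
\begin{equation}
\label{nubound}
\nu^2\ge2(1+k\cos\psi)\ge\max\{2(1-k),\,\sin^2\psi\},\quad\hbox{whence}\quad\dot\psi\ge(1-\beta)\,\nu .
\end{equation}

For the undamped orbit of amplitude $k$, define
$$
T(k)=\int_{-\pi}^{\pi}\frac{d\psi}{\nu(k\cos\psi)},\qquad
A(k)=\int_{-\pi}^{\pi}\frac{\sin^2\psi\,d\psi}{\nu(k\cos\psi)},\qquad M(k)=\frac{2k^2A(k)}{T_0},
$$
where $T_0=T(0)=\pi\sqrt{2/(1+b^2)}$. The period is $T$, and the action of the orbit is
$2k^2A=4\int_{-k}^k\sqrt{E-y^2}\,dy/\nu$. Hence $dM/dE=T/T_0$. Physically, $U_0M$ is $\mu_H$ times the
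number density of Higgs quanta.

The function $1/\nu$ is convex, being a product of positive, decreasing, convex functions. So $T$ and $A$ are
convex and even in $k$, and therefore increase for $k>0$. For $b=0$ and $k=1$ we have $\nu=2\cos(\psi/2)$ and
$A=8/3$. It follows that
\begin{equation}
\label{Mprop}
\Big|\ln\frac{M(1)}{C_*}\Big|\le b^2,\qquad 1\le\frac ME\le\min\{M(1),\,1+0.21\,k\},\qquad A\le\frac T2,
\end{equation}
the last because $M\le E\,dM/dE$. Along a solution, Eq (\ref{polar}) then gives
\begin{equation}
\label{Mdot}
-\dot M=\beta M\,\frac TA\,\sin^2\psi\ \ge\ 2M\,\frac{|\dot k|}{k}\,.
\end{equation}
Lastly, let ${\bf K}$ be the complete elliptic integral of complementary modulus $k_c=\sqrt{(1-k)/(1+k)}$.
The inequality ${\bf K}\le\pi/2-\ln k_c$ (Eq 19.9.1 of \cite{DLMF}) yields
\begin{equation}
\label{Tbound}
T(k)\le\int_{-\pi}^{\pi}\frac{d\psi}{\sqrt{2(1+k\cos\psi)}}=\frac{2\sqrt2\,{\bf K}}{\sqrt{1+k}}
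\le4+\ln\frac1{1-k}\qquad(0.99\le k<1).
\end{equation}
By monotonicity, $T(k)\le L$ for all $k\le1-\eps$.

\subsection{The inflation factor as an integral of the energy density}
Since $s=a/m\tau$ and $d\ln\tau=d\ln a/\dot a$, Eq (\ref{fried}) gives the exact relation
\begin{equation}
\label{sumrule}
\ln\frac{s}{s(0)}=\int_0^a h\big(\eps^2\bar a^2\rho\big)\,\frac{d\bar a}{\bar a},\qquad
h(F)=1-\frac1{\sqrt{1+F}}\,.
\end{equation}
As $h$ is positive and increasing, $s$ increases strictly, and bounds on $\rho(a)$ give bounds on $Z$. Power
laws are integrated by means of
$$
I(F)=\int_0^Fh(\bar F)\,\frac{d\bar F}{\bar F}=2\ln\frac{1+\sqrt{1+F}}{2}\,,
$$
which satisfies
\begin{equation}
\label{Iprop}
I(\sinh^2N)=2\ln\cosh^2(N/2),\qquad h(F)\ln C\le I(CF)-I(F)\le\ln C\quad(C\ge1).
\end{equation}

\section{Higgs--field dynamics from false vacuum to true vacuum}
\label{dynamics}
Define
\begin{equation}
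N=\frac{\eps}{p}\,\ln\frac1\delta,\qquad X=\cosh^2\frac N2,\qquad
\Delta=16\,\eps L^2+5\sqrt{\eps\bar\gamma L}\,.
\end{equation}
For the physical parameters, $\Delta<6\times10^{-8}$ in all cases, and $\Delta<10^{-12}$ without decay.

\begin{theorem}
\label{main}
Let $\eps\le10^{-10}$, $0<\delta<1$, and let $\gamma$, $w$ satisfy Eqs {\rm(\ref{laws})}.

{\rm(a)} The solution exists for all $\tau$, and $t_j$ is finite. As $\tau\to\infty$, $s$ increases to a finite
limit and $\varphi/\sigma\to\omega$. If $N<1$, then $Z<2.5$.

In the remaining statements, $N\ge1$ and $x=a/a_j$.

{\rm(b)} For all $t\ge t_j$ we have $e^{-48\eps}x^{-4}\le\rho\le e^{\Delta}C_*\,x^{-3}$. Moreover,
\begin{equation}
\label{Zbounds}
e^{-\Delta}X^2\le Z\le e^{\Delta}\,C_*X^3 .
\end{equation}

{\rm(c)} If $w=1/3$ and $\gamma\ge20\,\eps L$ is constant after $t_j$, then $|\ln(Z/X^2)|\le4\eps L/\gamma$.
With the normalization $s(\infty)=1$, the values of $\ln s$ and $\ln\tau$ at each $a$ differ by at most
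$3\eps L/\gamma$ from those of the sigmoid {\rm(\ref{sigmoid})} with the same $a_j$ and $H_I$.

{\rm(d)} If $\gamma=0$, then $|\ln(Z/C_*X^3)|\le\Delta+e^{-N}$ and
$\liminf_{t\to\infty}x^3\rho\ge e^{-\Delta}C_*$.
\end{theorem}

The proof occupies the rest of this section. We first follow the field up to the big bang, then bound $\rho$
from above and from below, and lastly insert the bounds into Eq (\ref{sumrule}).

\subsection{The time course of inflation}
\label{before}
For $0<t<t_j$ we have $f>0$, hence $\dot q>0$ and $\pi<\psi<3\pi/2$. From
$q\le u\le q\sqrt{1+b^2u^2}$, $k\ge1-u^2$ and Eq (\ref{fried}) we obtain
\begin{equation}
\label{elem}
1-u^2\le f/q\le1,\qquad \eps\,(1-u^2)\le\eps k\le H\le\eps+1/a .
\end{equation}
For $t\ge7$ we have $\beta\le1/2$, so that Eq (\ref{nubound}) gives $\dot\psi\ge u/\sqrt2$. Consequently
\begin{equation}
\label{intu}
\int_0^{t_j}u^2\,dt\le\int_0^{t_j}u\,dt\le7+\frac{\pi}{\sqrt2}<10 .
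\end{equation}
Write $\eps a=\sinh\alpha$. Eq (\ref{fried}) implies $\eps k\le\dot\alpha\le\eps$, whence
\begin{equation}
\label{alpha}
\eps\,(t-10)\le\alpha\le\eps\,t .
\end{equation}

The growing mode $\xi=q+p\dot q$ obeys $\dot\xi=p\,\xi+p\,[f-q-3(H-\eps)\dot q\,]$. The ratio $z=\dot q/q$
obeys $\dot z\le1-z^2$, so that $z\le\tanh t$ and $p\dot q/\xi\le\min\{t,\frac12\}$. By Eqs (\ref{elem}),
$$
\big|\dot\xi/\xi-p\big|\le u^2+3\,\big(a^{-1}+\eps u^2\big)\min\{t,\tfrac12\}.
$$
Using $a\ge t$ for $t\le11$ and Eq (\ref{alpha}) afterwards, we find
$$
\int_0^{t_j}\min\{t,\tfrac12\}\,\frac{dt}{a}\le\frac12+\frac12\ln22+\frac12\ln\coth\frac\eps2
\le2.4+\frac12\ln\frac1\eps\,.
$$
Therefore
\begin{equation}
\label{xi}
\big|\ln[\xi(t)/\xi(0)]-p\,t\big|\le17.3+1.5\ln(1/\eps)\le2L-1 .
\end{equation}
Since $\xi\le2$, the time $t_j$ is finite. At $t_j$, the quantity $\delta\,\xi/\xi(0)$ lies between
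$(1+b^2)^{-1/2}$ and $2(1+b^2)^{1/2}$, so that $|p\,t_j-\ln(1/\delta)|\le2L$. Put $N_j=\alpha(t_j)$ and
$X_j=\cosh^2(N_j/2)$. Eq (\ref{alpha}) then gives
\begin{equation}
\label{Nj}
\eps a_j=\sinh N_j,\qquad |\ln(X_j/X)|\le|N_j-N|\le3\eps L .
\end{equation}

We next show that the field arrives just inside the separatrix:
\begin{equation}
\label{kj}
k_j\le1-\eps\quad\hbox{for every seed},\qquad k_j\ge1-21\eps\quad\hbox{if }N\ge1 .
\end{equation}
Suppose that $k_j>1-\eps$. Before $t_j$ we then have $H\ge\eps(1-\eps)$ and $\dot\psi\le\nu\le1.42$. As $\psi$
runs from $\pi$ to $3\pi/2$, Eq (\ref{polar}) gives $-\ln k_j\ge3\eps(1-\eps)(\pi/4)/1.42>1.6\,\eps$, a
contradiction.

If $N\ge1$, then $\delta\le e^{-p/\eps}$, and Eq (\ref{xi}) gives $u(t_j/2)\le2\sqrt\delta\,e^{3L}\le\eps$.
Hence $E(t_j/2)\ge1-2\eps^2$. On $[t_j/2,t_j]$ we have $H\le3.01\,\eps$ and $P^2\le1-y^2\le2u$, while
$\int u\,dt\le1.12$ by Eq (\ref{nubound}). Since $\dot E=-6HP^2$, we obtain $E_j\ge1-41\eps$, which proves
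the second inequality.

For $N\ge1$, integration of $dM/dk=2kT/T_0$ from $k_j$ to 1, with Eqs (\ref{Mprop}) and (\ref{Tbound}), gives
\begin{equation}
\label{Mj}
|\ln(M_j/C_*)|\le8\eps L .
\end{equation}
Also, $e^{-43\eps}\le\rho\le1$ before $t_j$. By Eqs (\ref{sumrule}) and (\ref{Iprop}),
\begin{equation}
\label{sj}
e^{-22\eps}X_j\le s(\tau_j)/s(0)\le X_j .
\end{equation}

\subsection{The mass generated at big bang}
\label{mass}
The upper bound rests on the quantity $\cM=M+r$, which satisfies $\rho\le\cM\le M(1)\rho$. Decay cannot
increase it, because $dM/dE\ge1$. Indeed, Eqs (\ref{req}) and (\ref{Mdot}) give
$$
\dot\cM+3H\cM=-3HD-S,
$$
where
$$
D=M\Big(\frac TA\sin^2\psi-1\Big),\qquad S=2\gamma P^2\Big(\frac{T}{T_0}-1\Big)+3Hwr\ge0 .
$$
We must show that the oscillating term $D$ has no cumulative effect, even if $\gamma$ is in resonance with
the field.

Fix any $t_1\ge t_j$ with $\eps a(t_1)\ge1$; subscript 1 marks values at $t_1$. In this subsection $x=a/a_1$.
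By Eq (\ref{kj}), $k\le1-\eps$ and $T\le L$ for $t\ge t_1$. Define the corrector
$$
G(k,\psi)=\int_0^\psi\frac{D\,d\bar\psi}{\nu}=MT\,(\Psi_1-\Psi_0),\qquad
\Psi_1=\frac1A\int_0^\psi\frac{\sin^2\bar\psi\,d\bar\psi}{\nu},\quad
\Psi_0=\frac1T\int_0^\psi\frac{d\bar\psi}{\nu}\,,
$$
the integrals being taken at fixed $k$. It is odd and $2\pi$--periodic in $\psi$, and
$0\le\Psi_i\le\frac12$ on $[0,\pi]$. Since $|\partial_k\ln\nu|\le1/(1-k)$, the same bound holds for
$|\partial_k\ln T|$, $|\partial_k\ln A|$ and, on $[0,\pi]$, for $|\partial_k\Psi_i|$. Hence
\begin{equation}
\label{Gbound}
|G|\le\frac{L}{2}\,M,\qquad|\partial_kG|\le\frac L2\,\frac{dM}{dk}+\frac{5L}{2}\,\frac{M}{1-k}\,.
\end{equation}
Eqs (\ref{polar}) now give the exact identity
\begin{equation}
\label{identity}
\frac{d}{dt}\big[x^3(\cM+3HG)\big]+x^3S=3x^3\Big[(\dot H+3H^2)\,G+H\dot k\,\partial_kG
-H\beta D\,\frac{\sin\psi\cos\psi}{\nu}\Big],
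\end{equation}
in which no derivative of $\gamma$ or $w$ appears.

Consider an interval $[t_1,t_2]$ on which $B\equiv\max x^3\cM\le2$. There
$x^2\rho\le\min\{x^2,2/x\}<1.6$, so that
\begin{equation}
\label{Hbound}
H\le2\eps/x,\qquad\beta\le\bar\beta\equiv\bar\gamma+6\eps .
\end{equation}
Both $M$ and $k$ decrease. Integrating by parts in the first case, we obtain
\begin{equation}
\label{twoint}
\int x^n|dM|\le\frac{3B}{3-n}\quad(0<n<3),\qquad\int x^3M\,\frac{|dk|}{1-k}\le B\,(L-4).
\end{equation}
We integrate Eq (\ref{identity}) from $t_1$ to any $t\le t_2$, using $H\,dt=dx/x$. There are four error terms.

\begin{itemize}
\item[(1)] The two boundary values of $3x^3HG$ contribute at most $6\eps LB$.

\item[(2)] By Eq (\ref{Hdot}), the first term on the right contributes at most
$\frac92LB\int H^2dt\le9\eps LB$.

\item[(3)] By Eqs (\ref{Gbound}) and (\ref{twoint}), the second contributes at most
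$9\eps LB+15\,\eps L(L-4)B$.

\item[(4)] For the third, Eqs (\ref{nubound}) and (\ref{Mdot}) give
$\beta|D\sin\psi|/\nu\le|\dot M|+\beta M|\sin\psi|/\nu$. The part $|\dot M|$ contributes at most $18\eps B$.
For the other part, the same two equations give
$$
\frac{\beta M\sin^2\psi}{\nu^2}\le\frac{M|\dot k|}{2k(1-k)}\le\frac{|\dot M|}{4}+\frac{M|\dot k|}{2(1-k)}\,.
$$
Hence $\int x^{5/2}\beta M\nu^{-2}\sin^2\psi\,dt\le BL/2$. Eq (\ref{Hbound}) gives
$\int x^{7/2}H^2\beta M\,dt\le4\eps\bar\beta B$. By the Cauchy--Schwarz inequality, this part contributes at
most $3B\sqrt{2\eps\bar\beta L}$.
\end{itemize}

The sum is at most $\Delta_0B$, where $\Delta_0=15\,\eps L^2+4.25\sqrt{\eps\bar\gamma L}<10^{-4}$. Since
$S\ge0$, it follows that $B\le\cM_1/(1-\Delta_0)<1.22$. By continuity, the assumption $B\le2$ holds for every
$t_2$, and so does Eq (\ref{Hbound}). We have proved that, for all $t\ge t_1$,
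\begin{equation}
\label{masslaw}
\Big|\,x^3\cM-\cM_1+\int_{t_1}^tx^3S\,dt\,\Big|\le\frac{\Delta_0}{1-\Delta_0}\,\cM_1 .
\end{equation}
In particular, by Eq (\ref{Mprop}),
\begin{equation}
\label{upper}
\rho\,a^3\le e^{1.01\Delta_0}\,C_*\,\rho_1a_1^3 .
\end{equation}
For later use, note that $1.01\,\Delta_0+20\,\eps L\le\Delta$.

\subsection{Radiation as the fastest possible dilution}
\label{virial}
Let $N\ge1$. Then $\eps a_j>1$, and we may take $t_1=t_j$. Put $g=\sqrt2\,(q-q_j)$, so that $\dot g=P$.
Since $du/dq\ge1$ and $0<u<\sqrt2$,
$$
|g|\le\sqrt2\,|u-1|\le\sqrt2\,|y|,\qquad
0\le g\,\nu\,y\le\frac{2u\sqrt{1+2b^2}}{1+u}\;y^2\le1.18\,y^2 .
$$
The corrected density $\cR=\rho+3HgP$ equals $E_j$ at $t_j$. By Eq (\ref{Hbound}), it satisfies
$|\ln(\cR/\rho)|\le5\eps$. Differentiation gives
\begin{gather}
\label{Req}
\frac{d}{dt}\big(x^4\cR\big)=x^4H\,\big[Q+(1-3w)\,r\big],\\
Q=4y^2-3g\nu y+P^2-3\big(\gamma-H-\dot H/H\big)\,gP.\nonumber
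\end{gather}
By Eqs (\ref{laws}) and (\ref{Hdot}), the last term of $Q$ is at most $0.22\,E$ in modulus. Hence
$0\le Q\le4.3\,E$. Thus $x^4\cR$ never decreases, and
\begin{equation}
\label{lower}
x^4\rho\ge e^{-5\eps}E_j\ge e^{-48\eps}.
\end{equation}

Now let $w=1/3$ and let $\gamma\ge20\,\eps L$ be constant. Then $0.89\,\nu\le\dot\psi\le2.06$. We have
$\nu^2\ge2$ where $\cos\psi\ge0$, and $\nu^2\ge2[1+(1-\eps)\cos\psi]$ elsewhere. By Eq (\ref{Tbound}), one
turn of $\psi$ lasts at most $(\pi/\sqrt2+L)/0.89\le1.22\,L$. During each turn, $\ln E$ decreases by at
least $2\pi\gamma/2.06>3\gamma$. Therefore
$$
E\le1.35\,e^{-2.4\gamma(t-t_j)/L},\qquad x^4\le e^{8\eps(t-t_j)}\le e^{0.4\gamma(t-t_j)/L}.
$$
Integrating Eq (\ref{Req}), we find $x^4\cR\le1+5.81\,\eps L/\gamma$, whence
\begin{equation}
\label{fast}
x^4\rho\le e^{6\eps L/\gamma}.
\end{equation}

\subsection{The extreme values of the inflation factor}
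We can now complete the proof of Theorem \ref{main}.

{\em Statements} (a) {\em and} (b). Write $\eps a_1=\sinh N_1$. In Eq (\ref{sumrule}), use $\rho\le1$ before
$t_1$ and Eq (\ref{upper}) afterwards. By Eqs (\ref{Iprop}),
$$
\ln Z\le\tfrac12\,I(\sinh^2N_1)+I\big(e^{1.01\Delta_0}C_*\sinh^2N_1\big)
\le\ln\big[C_*\cosh^6(N_1/2)\big]+1.01\,\Delta_0 .
$$
So $s$ is bounded and $\tau=a/ms\to\infty$. Eq (\ref{upper}) also gives $u\to1$, that is,
$\varphi/\sigma\to\omega$. If $N<1$, Eq (\ref{Nj}) allows the choice $N_1=1+3\eps L$, which gives $Z<2.5$.
If $N\ge1$, we take $t_1=t_j$, and Eq (\ref{Nj}) gives the upper bound (\ref{Zbounds}). Likewise,
Eqs (\ref{sj}) and (\ref{lower}) give
\begin{equation}
\label{Zlow}
\ln Z\ge\ln X_j-22\eps+\tfrac12\,I\big(e^{-48\eps}\sinh^2N_j\big)\ge2\ln X_j-46\eps\ge2\ln X-8\eps L .
\end{equation}

{\em Statement} (c). Consider the model density $\rho=\min\{1,x^{-4}\}$. Before the junction it gives
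$\eps a=\sinh\eps t$, $\tau=\tau_c\tanh(\eps t/2)$ and $s=s(0)/(1-\tau^2/\tau_c^2)$. After the junction
$a'^2-a^2$ is constant, so that $s=1-\hbox{const}/\tau^2$. By Eq (\ref{sumrule}), $s$ grows by the factor
$X_j=(1-\tau_j^2/\tau_c^2)^{-1}$ on each branch. This fixes the constants and yields exactly
Eq (\ref{sigmoid}).

By \S\,\ref{before} and Eqs (\ref{lower}), (\ref{fast}) and (\ref{Iprop}), the integral in Eq (\ref{sumrule})
over any range of $a$ exceeds its model value by an amount between $-46\eps$ and $3\eps L/\gamma$. This
proves the claim on $s$, and hence on $\tau=a/ms$. Eq (\ref{Nj}) gives the claim on $Z$.

{\em Statement} (d). Here $r=S=0$. Eqs (\ref{masslaw}) and (\ref{Mj}) give $x^3M\ge C_*e^{-d}$, with
$d=1.01\,\Delta_0+8\eps L$. Since $k\le\sqrt M\le1.11\,x^{-3/2}$, Eq (\ref{Mprop}) yields
$$
x^3\rho\ge C_*\,e^{-d}\exp\big(-\tfrac14x^{-3/2}\big)\ge0.93\,,
$$
which proves the claim on $\rho$. Put $F_0=C_*e^{-d}\sinh^2N_j/x$. As $F\,dh/dF\le\frac12F^{-1/2}$, we have
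$h(\eps^2a^2\rho)\ge h(F_0)-0.13/(x\sinh N_j)$. Integrating, and using Eqs (\ref{Iprop}) and (\ref{sj}),
$$
\ln Z\ge3\ln X_j+\Big(1-\frac1{\cosh N_j}\Big)\ln C_*-\frac{0.13}{\sinh N_j}-d-22\eps
\ge\ln\big(C_*X^3\big)-\Delta-e^{-N}.
$$
The last step uses $\ln C_*<0.19$, $0.32/\sinh N_j\le e^{-N}$ and Eq (\ref{Nj}). The theorem is proved.

\smallskip
For $w=1/3$ and constant $\gamma\in[0,1/10]$, $Z$ is continuous in $\gamma$, by Eq (\ref{upper}) and
dominated convergence in Eq (\ref{sumrule}). Every value between those of cases (c) and (d) therefore occurs.

\section{Consequences from big bang to now}
\label{now}
\subsection{The two limiting laws and the size of the seed}
The Standard--Model Higgs width is about 4.1 MeV. It corresponds to $\gamma\simeq4.6\times10^{-5}$ and
$4\eps L/\gamma\simeq1.1\times10^{-10}$. With this constant rate and $w=1/3$, the sigmoid (\ref{sigmoid}) is
thus extremely accurate. Its validity is due to the decay. For $\gamma=0$, Theorem \ref{main}(d) and
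Eq (\ref{sj}) give, with $s(\infty)=1$,
\begin{equation}
s(\tau_j)=C_*^{-1/3}\,s(0)^{2/3}\,\big[1+O(\Delta+e^{-N})\big].
\end{equation}
The seed which gives $Z=4.54\times10^{27}$ with fast decay gives $Z\simeq3.7\times10^{41}$ without decay.
Conversely, the value $Z=4.54\times10^{27}$ requires the following parameters in the two limiting cases:

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $Z$ & $N$ & $\ln(1/\delta)$ & $s(\tau_j)$\\
\hline
fast decay into radiation & $X^2$ & $33.2$ & $1.14\times10^{18}$ & $1.48\times10^{-14}$\\
\hline
no decay & $C_*X^3$ & $22.6$ & $7.7\times10^{17}$ & $3.4\times10^{-19}$\\
\hline
\end{tabular}
\end{center}

By Theorem \ref{main}, no law of the class (\ref{laws}) reaches this $Z$ unless
$\delta<\exp(-7\times10^{17})$. Standard estimates of vacuum fluctuations on a hilltop give an enormously
larger effective seed \cite{LINDE}. This is a serious obstacle to a quantum version of the mechanism, although
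the classical argument given here is not a proof of its impossibility.

\subsection{Vacuum energy and spatial curvature}
For $N\ge1$, Eq (\ref{upper}) applies between any two times after the big bang. It shows that $\rho a^3$ can
never grow by more than a factor of $1.201$. The mechanism therefore leaves no cosmological constant. In the
observed universe, with matter fraction $\Omega_m\simeq0.31$ \cite{PLANCK}, $\rho a^3$ has grown by a factor
of about 3 since redshift 2. Dark energy must then be added as an independent component.

One relation holds whatever components are present after the big bang. Since $\tau\propto e^\eta$, we have
$s/s(\tau_j)=x\,e^{-(\eta-\eta_j)}$. Let $H_0$ and $\Omega_K$ be the present Hubble constant and curvature
parameter, and let $d_H$ be the present length of the comoving path traveled by light since the big bang.
Today $a/m=1/(H_0\sqrt{\Omega_K})$ and $\eta-\eta_j=H_0d_H\sqrt{\Omega_K}$. Eqs (\ref{Nj}) and (\ref{sj})
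then give, with relative error at most $22\eps$,
\begin{equation}
\label{today}
\frac{s(\hbox{today})}{s(0)}=\frac{H_I}{2H_0\sqrt{\Omega_K}}\,\coth\frac{N_j}{2}\,
\exp\big(-H_0d_H\sqrt{\Omega_K}\,\big).
\end{equation}
For large $N$ the hyperbolic cotangent is practically 1, and the seed drops out. This replaces the
self--consistent determination of \S\,6.1 of Part III.

I have no counterpart to the bound on microwave anisotropies in \S\,6.2 of Part III. Its derivation
multiplies the gravitational coupling by $Z$ at fixed Higgs mass, whereas both are constant in
Eqs (\ref{qeq})--(\ref{fried}).

To compare Eq (\ref{today}) with astronomic data, we insert the standard values $H_0\simeq67.4$
km\,s$^{-1}$Mpc$^{-1}$ and $H_0d_H\simeq3.2$, which give
$$
\frac{s(\hbox{today})}{s(0)}\simeq\frac{9.0\times10^{26}}{\sqrt{\Omega_K}}\;e^{-3.2\sqrt{\Omega_K}} .
$$
Planck and baryon--oscillation data give $\Omega_K=0.0007\pm0.0019$ \cite{PLANCK}, so that
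$\Omega_K\le0.0045$ at two standard deviations. With the standard expansion history, the inflation factor
accumulated up to today must then exceed $1.0\times10^{28}$, more than twice the total value predicted in
Part III.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{NOBILI} Nobili, R.: The Conformal Universe III: The Mechanism of Matter Generation.
arXiv:1201.4734 (2012; final version 2016).

\bibitem{BROUT} Brout, R., Englert, F. and Gunzig, E.: The Creation of the Universe as a Quantum Phenomenon.
{\em Ann. Phys.} 115:78--106 (1978).

\bibitem{CDL} Coleman, S. and De Luccia, F.: Gravitational Effects on and of Vacuum Decay.
{\em Phys. Rev. D} 21:3305 (1980).

\bibitem{NOBILI2} Nobili, R.: Conformal General Relativity. Unified Theory of the Standard Models of
Elementary Particles and Modern Cosmology. arXiv:1911.10027 (2019).

\bibitem{BST} Bars, I., Steinhardt, P. and Turok, N.: Local Conformal Symmetry in Physics and Cosmology.
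{\em Phys. Rev. D} 89:043515 (2014).

\bibitem{KL} Kallosh, R. and Linde, A.: Universality Class in Conformal Inflation. {\em JCAP} 07:002 (2013).

\bibitem{JP} Jackiw, R. and Pi, S.--Y.: Fake Conformal Symmetry in Conformal Cosmological Models.
arXiv:1407.8545 (2014).

\bibitem{LINDE} Linde, A.: Fast--Roll Inflation. {\em JHEP} 11:052 (2001); arXiv:hep-th/0110195.

\bibitem{TURNER} Turner, M.S.: Coherent Scalar--Field Oscillations in an Expanding Universe.
{\em Phys. Rev. D} 28:1243 (1983).

\bibitem{MASSO} Mass\'o, E., Rota, F. and Zsembinszki, G.: Scalar Field Oscillations Contributing to Dark
Energy. {\em Phys. Rev. D} 72:084007 (2005).

\bibitem{BASSO} Basso, E.E. and Chung, D.J.H.: Computation of Gravitational Particle Production Using
Adiabatic Invariants. arXiv:2108.01653 (2021).

\bibitem{RENDALL} Rendall, A.D.: Late--time oscillatory behaviour for self--gravitating scalar fields.
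{\em Class. Quantum Grav.} 24:667 (2007).

\bibitem{ALHO} Alho, A., Hell, J. and Uggla, C.: Global dynamics and asymptotics for monomial scalar field
potentials and perfect fluids. arXiv:1503.06994 (2015).

\bibitem{GIAMBO} Giamb\`o, R., Miritzis, J. and Pezzola, A.: Late time evolution of negatively curved FLRW
models. arXiv:1905.01742 (2019).

\bibitem{LEON} Leon, G., Kozak, A. and Michea, C.: Asymptotic Theorems and Averaging in Scalar Field
Cosmology. arXiv:2604.11987 (2026).

\bibitem{NEISHTADT} Neishtadt, A.: Averaging method for systems with separatrix crossing.
arXiv:1705.04347 (2017).

\bibitem{KOLB} Kolb, E.W. and Turner, M.S.: {\em The Early Universe}, Ch. 8. Addison--Wesley (1990).

\bibitem{DLMF} Olver, F.W.J. {\em et al.} (eds): {\em NIST Handbook of Mathematical Functions}, \S\,19.9.
Cambridge University Press (2010).

\bibitem{PLANCK} Aghanim, N. {\em et al.}: Planck 2018 results. VI. Cosmological parameters.
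{\em Astron. Astrophys.} 641:A6 (2020).

\end{thebibliography}
\end{document}
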